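\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SO}{{\rm SO}(3)}
\newcommand{\Id}{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\rint}{rint}

\begin{document}

\title[Non-planar interfaces]{A short construction of non-planar austenite-martensite interfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball and Koumatos showed that the nonlinear elasticity model admits stress-free curved interfaces between cubic austenite and martensite when the change of volume is small enough. We give a short proof of this result, including the theorem of Dolzmann and Kirchheim on which it rests. The proof is based on a single rank-one splitting that conserves $\sum_{i,j}|(F^TF)_{ij}|$. It also applies to the lattice parameters of CuAlNi, for which the earlier explicit criterion fails.
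\end{abstract}

\maketitle

\section{Introduction}

In a shape-memory alloy, austenite usually meets twinned martensite along a plane. Seiner and Landa \cite{SL} found that in CuAlNi it can also meet two crossing systems of twins along a curved surface. The case of constant volume fractions, in which the interface is still flat, was analysed in \cite{BKS}.

Ball and Koumatos \cite{BK} proved that curved interfaces are consistent with the nonlinear elasticity model. Their main result \cite[Theorem 3.5 and Corollary 3.8]{BK} concerns the set $K$ of martensitic wells of any transformation with cubic austenite and, more generally, any compact set of matrices of fixed determinant whose quasiconvex hull $K^{qc}$ contains three tetragonal wells. It states that, if the change of volume is small compared with the tetragonal distortion, some matrix $\Id+a\otimes n$ lies in the interior of $K^{qc}$ relative to the determinant constraint. The plane with normal $n$ can then be bent.

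The difficulty is to show that $K^{qc}$ has relative interior points at all. For this, \cite{BK} quotes a theorem of Dolzmann and Kirchheim \cite{DK}: the hull of three tetragonal wells of determinant one contains a relative ball about $\Id$. Conti, Dolzmann and Kirchheim \cite{CDK} went on to construct exact Lipschitz minimizers for these wells, and the ball from \cite{DK} is still the inner bound used in the recent work \cite{BG} on polycrystals. The argument in \cite{BK} also uses the characterization of the two-well hull \cite{BJ92}, Mallard's law together with a computation of Bhattacharya \cite{Bh}, and a jump condition for curved surfaces.

In this paper we prove the result without using any of these. The main observation, Lemma~\ref{lem:split}, is that \emph{every} matrix $F$ with positive determinant can be split along a rank-one line so that one off-diagonal entry of $F^TF$ becomes zero, while the other two, the determinant and the quantity
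\begin{equation}\label{eq:N}
N(F):=\sum_{i,j=1}^3\big|(F^TF)_{ij}\big|
\end{equation}
do not change. Three splittings therefore make $F^TF$ diagonal, with known trace and determinant. The splittings need no smallness assumption and produce no error terms.

Section~\ref{sec:model} recalls the model and the three formal properties of $K^{qc}$ that we use. All proofs are in Section~\ref{sec:results}. There, Lemma~\ref{lem:inner} shows that $K^{qc}$ contains a sublevel set of $N$. Theorem~\ref{thm:main} and Corollary~\ref{cor:cubic} then give the results of \cite{DK} and \cite{BK} described above, with the constant $1/62$ in the radius improved to $1/4$, and with a second criterion that CuAlNi satisfies.

Several ingredients are borrowed. Reaching the wells by successive rank-one splittings is the method of \cite{DK,CDK}, and we claim no novelty for the plan of passing through diagonal matrices. For block-diagonal $F$, the quantity $N$ and our splitting are familiar from the two-well problem \cite{BJ92,Do}, and Lemma~\ref{lem:diag} is a special case of its solution. The positive diagonal matrices in the three-well hull were determined by Peigney \cite{Pe}; see also \cite{BG}. Lemma~\ref{lem:interface} is essentially Example 3.1 of \cite{BK}, the choice $a=(\Delta-1)n$ is from the same paper, and Lemma~\ref{lem:cubic} is Bhattacharya's averaging written for triangular matrices. What appears to be new is the exact three-dimensional splitting and the inner bound that it gives.

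\section{Nonlinear elasticity model}
\label{sec:model}

In the model of Ball and James \cite{BJ87,BJ92}, the free-energy density at the transformation temperature is minimized on the austenitic well $\SO$ and on a compact set $K$ of martensitic wells, contained in
\[
\mathcal D:=\{F\in\R^{3\times3}:\det F=\Delta\}
\]
for some $\Delta>0$. For cubic austenite and a positive definite, symmetric transformation strain $U$ with $\det U=\Delta$, this set is
\[
K(U):=\bigcup_{R\in\mathcal P^{24}}\SO R^TUR,
\]
where $\mathcal P^{24}$ is the rotation group of the cube. The macroscopic deformation gradients of zero-energy microstructures of martensite form the quasiconvex hull
\[
K^{qc}=\{F:\psi(F)\le\max\nolimits_K\psi\ \text{ for all quasiconvex }\psi:\R^{3\times3}\to\R\};
\]
see \cite{Mu} for the equivalent description by weak$\ast$ limits. We write $\rint K^{qc}$ for its interior relative to $\mathcal D$.

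Finite quasiconvex functions are convex along rank-one lines \cite{Mu}, and quasiconvexity is preserved by the substitutions $F\mapsto cQFR$ with $c>0$ and $Q,R\in\SO$. The definition therefore gives, for compact sets $K$ and $L$:
\begin{itemize}
\item[(Q1)] if $A,B\in K^{qc}$ and $\operatorname{rank}(A-B)\le1$, then the segment $[A,B]$ lies in $K^{qc}$;
\item[(Q2)] if $L\subset K^{qc}$, then $L^{qc}\subset K^{qc}$;
\item[(Q3)] $(cQKR)^{qc}=cQK^{qc}R$ for $c>0$ and $Q,R\in\SO$.
\end{itemize}
By (Q3), $K(U)^{qc}$ is invariant under left multiplication by rotations. It is also invariant under $F\mapsto P^TFP$ for every signed permutation matrix $P$, since $P$ or $-P$ belongs to $\mathcal P^{24}$. We refer to these two invariances as \emph{symmetry}.

\section{Construction of non-planar interfaces}
\label{sec:results}

\noindent\textbf{Notation.}
\begin{itemize}
\item Matrices carry the norm $|F|=(\operatorname{tr}F^TF)^{1/2}$. A \emph{rank-one segment} is a segment $[A,B]$ with $\operatorname{rank}(A-B)\le1$.
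\item Given $\kappa,\Delta>0$, the three tetragonal wells are
\[
K_{ct}:=K\big(\diag(\eta_2,\eta_1,\eta_1)\big),\qquad \eta_1=\Delta^{1/3}/\kappa,\quad \eta_2=\Delta^{1/3}\kappa^2 .
\]
Thus $\eta_1^2\eta_2=\Delta$, and $\tilde K_{ct}:=\Delta^{-1/3}K_{ct}$ depends only on $\kappa$.
\item A radius $\epsilon>0$ is \emph{admissible} for $\kappa$ if $\tilde K_{ct}^{qc}$ contains every $F$ with $\det F=1$ and $|F-\Id|<\epsilon$. These are the numbers called $\epsilon(\kappa)$ in \cite{BK}.
\end{itemize}

We first show how a relative interior point gives a curved interface. The deformation is defined by one formula on both sides, so no jump condition is needed.

\begin{lemma}\label{lem:interface}
Let $K\subset\mathcal D$ be compact and let $\Id+a\otimes n\in\rint K^{qc}$, $|n|=1$. Then any ball $\Omega$ centred at $0$ is divided by a smooth non-planar surface $\Gamma$ into open sets $\Omega^\pm$ such that, for some $z\in W^{1,\infty}(\Omega,\R^3)$,
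\[
Dz=Dy\ \text{ in }\Omega^+,\qquad Dz=\Id\ \text{ in }\Omega^-,
\]
where $y\in C^\infty(\R^3,\R^3)$ and $Dy(x)\in K^{qc}\setminus\{\Id\}$ for all $x$.
\end{lemma}

\begin{proof}
If $a=0$, replace it by a small nonzero vector perpendicular to $n$; this keeps $\Id+a\otimes n$ in $\rint K^{qc}$. Take a unit vector $w$ perpendicular to $a$ and $n$ and, for $\delta>0$, set
\[
f(x)=x\cdot n+\delta\sin(x\cdot w),\qquad y(x)=x+af(x),\qquad z(x)=x+a\max\{f(x),0\}.
\]
Let $\Omega^\pm=\Omega\cap\{\pm f>0\}$ and $\Gamma=\Omega\cap\{f=0\}$, a piece of a sinusoidal graph. The matrix $Dy=\Id+a\otimes\nabla f\ne\Id$ has determinant $1+a\cdot n=\Delta$ and lies within $\delta|a|$ of $\Id+a\otimes n$. Hence it belongs to $K^{qc}$ when $\delta$ is small.
\end{proof}

It remains to find such a point. The following lemma is the key step.

\begin{lemma}\label{lem:split}
Let $F\in\mathcal D$ and $\{i,j,k\}=\{1,2,3\}$. Then $F$ lies on a rank-one segment both of whose endpoints $G$ satisfy
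\[
\det G=\det F,\qquad G^TGe_k=F^TFe_k,\qquad (G^TG)_{ij}=0,\qquad N(G)=N(F).
\]
\end{lemma}

\begin{proof}
Let $f_1,f_2,f_3$ be the columns of $F$. Choose $\sigma=\pm1$ with $\sigma f_i\cdot f_j\ge0$, put $v=e_i-\sigma e_j$, and let $g$ be a unit vector perpendicular to $F^{-T}v$ and to $f_k$. The columns $i,j,k$ of $F_t:=F+t\,g\otimes v$ are
\[
f_i+tg,\qquad f_j-\sigma tg,\qquad f_k .
\]
By the choice of $g$, both $\det F_t=(1+t\,g\cdot F^{-T}v)\det F$ and $F_t^TF_te_k=F^Tf_k+t(g\cdot f_k)v$ are independent of $t$. The quadratic
\[
\sigma(F_t^TF_t)_{ij}=|f_i\cdot f_j|+t\,g\cdot(\sigma f_j-f_i)-t^2
\]
has roots $t_-\le0\le t_+$. Let $G=F_{t_\pm}$. Since $Ge_i\cdot Ge_j=0$,
\[
|Ge_i|^2+|Ge_j|^2=|Ge_i+\sigma Ge_j|^2=|f_i+\sigma f_j|^2=|f_i|^2+|f_j|^2+2|f_i\cdot f_j|.
\]
The remaining terms of \eqref{eq:N} come from the $k$-th row and column of $F^TF$, which are unchanged. Hence $N(G)=N(F)$.
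\end{proof}

The same splitting lets us move two diagonal entries towards each other.

\begin{lemma}\label{lem:diag}
Let $\diag(p,q,r)\in K(U)^{qc}\cap\mathcal D$ with $p,q,r>0$. If $x$ lies in the closed interval between $p$ and $q$, and $xy=pq$, then $\diag(x,y,r)\in K(U)^{qc}$. By symmetry, the same holds for any other pair of diagonal positions.
\end{lemma}

\begin{proof}
We have $p^2+q^2-x^2-y^2=(x^2-p^2)(q^2-x^2)/x^2\ge0$. So there is $s\ge0$ for which the matrices $F^\pm=\diag(x,y,r)\pm s\,e_1\otimes e_2$ satisfy
\[
N(F^\pm)=(x+s)^2+y^2+r^2=p^2+q^2+r^2 .
\]
Apply Lemma~\ref{lem:split} to $F^\pm$ with $k=3$. For each endpoint $G$, the matrix $G^TG$ is diagonal with last entry $r^2$, and its other two entries have sum $p^2+q^2$ and product $p^2q^2$. Thus $G$ is a rotation times $\diag(p,q,r)$ or $\diag(q,p,r)$, and lies in $K(U)^{qc}$ by symmetry. By (Q1), so do $F^+$ and $F^-$, and then their midpoint.
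\end{proof}

We can now exhibit a relatively open subset of the three-well hull.

\begin{lemma}\label{lem:inner}
Let $\kappa\neq1$. Then
\begin{equation}\label{eq:inner}
\{F\in\mathcal D: N(F)<\eta_1^2+2\eta_1\eta_2\}\subset\rint K_{ct}^{qc}.
\end{equation}
\end{lemma}

\begin{proof}
The set on the left is relatively open, so it suffices to show that each of its elements $F$ lies in $K_{ct}^{qc}$. Apply Lemma~\ref{lem:split} to $F$ with $k=3$, to the resulting endpoints with $k=2$, and to the new endpoints with $k=1$. Each step makes one pair of columns orthogonal and preserves the scalar products of the other two pairs. The final matrices therefore have orthogonal columns, and so have the form $Q\diag(d_1,d_2,d_3)$ with
\[
Q\in\SO,\qquad d_i>0,\qquad d_1d_2d_3=\Delta,\qquad d_1^2+d_2^2+d_3^2=N(F).
\]
By (Q1) and symmetry, we need only show that $\diag(d_1,d_2,d_3)\in K_{ct}^{qc}$.

Let $\phi(s)=s^2+2\Delta/s$, which decreases on $(0,\Delta^{1/3}]$ and increases on $[\Delta^{1/3},\infty)$. For $\{i,j,k\}=\{1,2,3\}$,
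\[
\phi(d_i)=d_i^2+2d_jd_k\le N(F)<\phi(\eta_1).
\]
Hence all $d_i>\eta_1$ if $\eta_1<\Delta^{1/3}$, and all $d_i<\eta_1$ if $\eta_1>\Delta^{1/3}$. In either case $d_1$ lies between $\eta_1$ and $d_1(d_2/\eta_1)(d_3/\eta_1)=\eta_2$, and $d_2$ lies between $\eta_1$ and $d_2(d_3/\eta_1)$. By Lemma~\ref{lem:diag}, both steps of
\[
\diag(\eta_2,\eta_1,\eta_1)\ \longrightarrow\ \diag(d_1,d_2d_3/\eta_1,\eta_1)\ \longrightarrow\ \diag(d_1,d_2,d_3)
\]
stay in $K_{ct}^{qc}$.
\end{proof}

Part (i) of the next theorem is the result of \cite{DK}, which is quoted in \cite{BK} with the radius $(\kappa-1)^2/62$. Part (ii) under hypothesis \eqref{eq:BK} is Theorem 3.5 of \cite{BK}.

\begin{theorem}\label{thm:main}
Let $\kappa,\Delta>0$ and $\kappa\ne1$.
\begin{itemize}
\item[(i)] There is an admissible radius for $\kappa$. If $\kappa<3/2$, then $(\kappa-1)^2/4$ is admissible.
\item[(ii)] Let $K\subset\mathcal D$ be compact with $K_{ct}\subset K^{qc}$. Suppose that
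\begin{equation}\label{eq:BK}
\frac{|\Delta^{1/3}-1|}{\Delta^{1/3}}\sqrt{\Delta^{4/3}+2\Delta+\Delta^{2/3}+2}<\epsilon
\end{equation}
for some admissible $\epsilon$, or that
\begin{equation}\label{eq:new}
2+\Delta^2<\eta_1^2+2\eta_1\eta_2 .
\end{equation}
Then $\Id+a\otimes n\in\rint K^{qc}$ for some $a,n\in\R^3$, $|n|=1$, and there is a non-planar interface as in Lemma~\textnormal{\ref{lem:interface}}.
\end{itemize}
\end{theorem}

\begin{proof}
(i) We may take $\Delta=1$, so that
\[
\eta_1^2+2\eta_1\eta_2=\kappa^{-2}+2\kappa=3+(\kappa-1)^2\Big(\frac2\kappa+\frac1{\kappa^2}\Big)>3 .
\]
By the Cauchy--Schwarz inequality for nine entries,
\[
N(\Id+E)\le3+3|E+E^T+E^TE|\le3(1+|E|)^2 .
\]
So, by Lemma~\ref{lem:inner}, every $\epsilon>0$ with $3(1+\epsilon)^2\le\kappa^{-2}+2\kappa$ is admissible. If $\kappa<3/2$, then $2/\kappa+1/\kappa^2>16/9>7/4$, and $\epsilon=(\kappa-1)^2/4<1/4$ qualifies because $3(1+\epsilon)^2<3+7\epsilon$.

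(ii) Let $F=\Id+(\Delta-1)e_1\otimes e_1=\diag(\Delta,1,1)\in\mathcal D$. By (Q2), it suffices to show that $F\in\rint K_{ct}^{qc}$. The left-hand side of \eqref{eq:BK} equals
\[
\Delta^{-1/3}\sqrt{(\Delta-\Delta^{1/3})^2+2(1-\Delta^{1/3})^2}=|\Delta^{-1/3}F-\Id| .
\]
Thus \eqref{eq:BK} places $\Delta^{-1/3}F$ in an open relative ball contained in $\tilde K_{ct}^{qc}$, and the claim follows from (Q3). Under \eqref{eq:new} it follows from Lemma~\ref{lem:inner}, since $N(F)=2+\Delta^2$.
\end{proof}

\begin{remark}
The constant in \eqref{eq:inner} cannot be increased. The matrix $F=\diag(s,\sqrt{\Delta/s},\sqrt{\Delta/s})$ has $N(F)=\phi(s)$, which tends to this constant as $s\to\eta_1$. If $s>\eta_1>\eta_2$, it is excluded from $K_{ct}^{qc}$ by the convex function $|Fe_1|$. If $s<\eta_1<\eta_2$, it is excluded by the polyconvex function $|(\cof F)e_1|$.
\end{remark}

We turn to arbitrary transformations with cubic austenite. Following \cite{BK}, for $U$ positive definite and symmetric with $\det U=\Delta$, let
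\[
\mathcal S(U):=\bigcup_{j\ne k}\left\{\frac{\Delta^{1/3}}{(\cof U^2)_{jj}^{1/4}},\ \frac{(\cof U^2)_{jj}^{1/4}}{(U^2)_{kk}^{1/4}\Delta^{1/6}},\ \frac{(U^2)_{kk}^{1/4}}{\Delta^{1/6}}\right\}.
\]

\begin{lemma}\label{lem:cubic}
If $\kappa\in\mathcal S(U)$, then $K_{ct}\subset K(U)^{qc}$.
\end{lemma}

\begin{proof}
Conjugating $U$ by a permutation matrix does not change $K(U)$, so we may assume that $\kappa$ comes from $j=3$, $k=1$. By the Gram--Schmidt process, $\SO U$ contains an upper triangular matrix $T$ with positive diagonal entries $t_1,t_2,t_3$. From $T^TT=U^2$ we get
\[
t_1^2=(U^2)_{11},\qquad t_1^2t_2^2=(\cof U^2)_{33},\qquad t_1t_2t_3=\Delta .
\]
Hence $\kappa=t_l^{1/2}\Delta^{-1/6}$, that is, $\eta_2=t_l$, for some $l$.

Conjugation by $\diag(1,1,-1)$ changes the signs of $T_{13}$ and $T_{23}$ and nothing else. This is a change of rank at most one, so by symmetry and (Q1) we may replace both entries by zero and remain in $K(U)^{qc}$. Conjugation by $\diag(1,-1,1)$ then removes $T_{12}$ in the same way. Thus $\diag(t_1,t_2,t_3)\in K(U)^{qc}$. By Lemma~\ref{lem:diag}, we may replace the two entries other than $t_l$ by their geometric mean $\sqrt{\Delta/\eta_2}=\eta_1$. Symmetry gives the result.
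\end{proof}

Lemma~\ref{lem:cubic} and Theorem~\ref{thm:main} together give the following statement, which contains Corollary 3.8 of \cite{BK}.

\begin{corollary}\label{cor:cubic}
Let $U$ be positive definite and symmetric with $\det U=\Delta$. Suppose that, for some $\kappa\in\mathcal S(U)$ with $\kappa\ne1$, either \eqref{eq:BK} holds with an admissible $\epsilon$, or \eqref{eq:new} holds. Then $\Id+a\otimes n\in\rint K(U)^{qc}$ for some $a,n\in\R^3$, $|n|=1$, and there is a non-planar interface as in Lemma~\textnormal{\ref{lem:interface}}.\qed
\end{corollary}

For CuAlNi, $U$ has eigenvalues $\alpha,\beta,\gamma$ and $Ue_1=\beta e_1$. The values used in \cite{BK} are $\alpha=1.06372$, $\beta=0.91542$ and $\gamma=1.02368$, and it is shown there that \eqref{eq:BK} fails for $\epsilon=(\kappa-1)^2/62$. Take $\kappa=(U^2)_{11}^{1/4}\Delta^{-1/6}\in\mathcal S(U)$, so that $\eta_2=\beta$ and $\eta_1=\sqrt{\alpha\gamma}$. Then
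\[
2+\Delta^2=2+(\alpha\beta\gamma)^2<2.994<2.999<\alpha\gamma+2\beta\sqrt{\alpha\gamma}=\eta_1^2+2\eta_1\eta_2 .
\]
Thus \eqref{eq:new} holds, and the model admits a stress-free non-planar interface for this alloy.

\section{Concluding remarks}

Ball and Koumatos asked whether a better inner bound for the three-well hull could predict curved interfaces for the specimen that motivated their work. The bound \eqref{eq:inner} does so. Its shape matters here: the ball of radius $(\kappa-1)^2/4$ would still be too small, but the sublevel set of $N$ extends much further in the diagonal directions.

The proof also describes the microstructure, since each splitting is found by solving one quadratic equation. The splittings of $F$ in Lemma~\ref{lem:inner} give three levels of lamination, and each of the two uses of Lemma~\ref{lem:diag} gives two more. Every matrix in the sublevel set \eqref{eq:inner} is therefore a laminate of order at most seven over $K_{ct}$. We do not claim that these laminates are the crossing twins seen in \cite{SL}, and the compatibility of that particular microstructure along a curved surface is not addressed here.

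\begin{thebibliography}{99}

\bibitem{BG} J.~M. Ball and M. Galanopoulou, \emph{Compatibility of martensitic microstructures in polycrystals}, arXiv:2607.12572 (2026).

\bibitem{BJ87} J.~M. Ball and R.~D. James, \emph{Fine phase mixtures as minimizers of energy}, Arch. Rational Mech. Anal. \textbf{100} (1987), 13--52.

\bibitem{BJ92} J.~M. Ball and R.~D. James, \emph{Proposed experimental tests of a theory of fine microstructure and the two-well problem}, Phil. Trans. R. Soc. Lond. A \textbf{338} (1992), 389--450.

\bibitem{BK} J.~M. Ball and K. Koumatos, \emph{An investigation of non-planar austenite-martensite interfaces}, arXiv:1310.2440 (2013).

\bibitem{BKS} J.~M. Ball, K. Koumatos and H. Seiner, \emph{An analysis of non-classical austenite-martensite interfaces in CuAlNi}, arXiv:1108.6220.

\bibitem{Bh} K. Bhattacharya, \emph{Self-accommodation in martensite}, Arch. Rational Mech. Anal. \textbf{120} (1992), 201--244.

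\bibitem{CDK} S. Conti, G. Dolzmann and B. Kirchheim, \emph{Existence of Lipschitz minimizers for the three-well problem in solid-solid phase transitions}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{24} (2007), 953--962.

\bibitem{Do} G. Dolzmann, \emph{Variational methods for crystalline microstructure: analysis and computation}, Lecture Notes in Math. 1803, Springer, 2003.

\bibitem{DK} G. Dolzmann and B. Kirchheim, \emph{Liquid-like behavior of shape memory alloys}, C. R. Math. Acad. Sci. Paris \textbf{336} (2003), 441--446.

\bibitem{Mu} S. M\"uller, \emph{Variational models for microstructure and phase transitions}, in: Calculus of variations and geometric evolution problems, Lecture Notes in Math. 1713, Springer, 1999, 85--210.

\bibitem{Pe} M. Peigney, \emph{On the energy-minimizing strains in martensitic microstructures. Part 1: Geometrically nonlinear theory}, J. Mech. Phys. Solids \textbf{61} (2013), 1489--1510.

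\bibitem{SL} H. Seiner and M. Landa, \emph{Non-classical austenite-martensite interfaces observed in single crystals of Cu--Al--Ni}, Phase Transitions \textbf{82} (2009), 793--807.

\end{thebibliography}

\end{document}
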